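\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb{CC}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Crowns and Blossoms: Factor Two for Connectivity Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce the \emph{tight crown decomposition} of a vertex-weighted graph and compute it in polynomial time. It replaces the factor 3 in the balanced crown decomposition of Casel, Friedrich, Issac, Niklanovits and Zeif by the optimal factor 2. The main ingredient is an extension of Edmonds' blossom algorithm and the Tutte--Berge formula from matchings to packings of heavy connected sets.

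We obtain 2-approximations for both objectives of \textsc{Balanced Connected Partition} and for \textsc{$W$-weight Packing}, and a polynomial-time kernel with $2k\ell$ vertices for \textsc{$\ell$-Component Order Connectivity}. For the Min-Max objective and for the packing problem, we show that no smaller constant ratio is possible unless $\mathsf P=\mathsf{NP}$.
\end{abstract}

\section{Introduction}

Districting, task allocation and the analysis of network vulnerability all lead to questions about connected subgraphs of a prescribed weight. One may want to divide a graph into such subgraphs, to find many disjoint ones, or to destroy all of them by deleting a few vertices.

Let $G=(V,E,w)$ have positive integer vertex weights, and fix an integer $\ell\ge1$. Call a vertex set \emph{light} if it weighs at most $\ell$, and \emph{heavy} otherwise. A \emph{packing} is a family of disjoint heavy connected sets, and a \emph{separator} is a vertex set that meets every heavy connected set.

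Casel et al.~\cite{bcd} found one structure that serves all three kinds of question. Their \emph{balanced crown decomposition} (BCD) splits $G$ into a crown, a head and a body. The crown consists of light components, which the head cuts off from the body. The body is partitioned into connected sets with weights in $[\ell+1,3\ell]$. The number 3 reappears in every application, and for this structure it cannot be lowered, as a triangle with all weights $\ell$ shows.

A triangle is, however, a familiar obstacle. If all weights equal $\ell$, a largest packing is a maximum matching, and odd cycles are handled by Edmonds' blossoms~\cite{edmonds}. We show that blossoms have a counterpart for arbitrary weights. With them we prove bounds with factor 2 for the body as a whole, and these suffice for the applications. We consider the following problems.
\begin{description}
\item[\textsc{Max-Min (Min-Max) BCP}:] Partition $V$ into $k$ connected sets, making the lightest as heavy (the heaviest as light) as possible. The number $k$ is part of the input.
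\item[\textsc{$W$-weight Separator}:] For $\ell=W-1$, decide whether there is a separator with at most $k$ vertices. With unit weights this is \textsc{$\ell$-Component Order Connectivity}.
\item[\textsc{$W$-weight Packing}:] For $\ell=W-1$, find a largest packing.
\end{description}
Running times are polynomial in the length of the input, with the weights and $\ell$ written in binary.

\subsection{Our Contribution}
\begin{enumerate}
\item \textbf{Tight Crown Decomposition.} Theorem~\ref{thm:main} gives a weighted crown decomposition with factor 2 in place of 3, together with a Tutte--Berge type bound for packings. The constant 2 is optimal in each of its three guarantees.
\item \textbf{Blossoms.} We define weighted analogues of factor-critical graphs, and show how to pack and partition them (Theorem~\ref{thm:blossom}).
\item \textbf{Approximation algorithms.} We improve the ratio from 3~\cite{bcd} to 2 for \textsc{Min-Max BCP}, \textsc{Max-Min BCP} and \textsc{$W$-weight Packing}.
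\item \textbf{Matching lower bounds.} The ratio 2 is optimal for \textsc{Min-Max BCP} and \textsc{$W$-weight Packing} unless $\mathsf P=\mathsf{NP}$, even with unit weights.
\item \textbf{A smaller kernel.} \textsc{$W$-weight Separator} has a polynomial-time kernel of weight $2k(W-1)$, improving on $3k(W-1)$~\cite{bcd}.
\end{enumerate}
We do not determine the optimal ratio for \textsc{Max-Min BCP}, which lies between $3/2$ and 2. We also do not improve the running times of~\cite{bcd} or its kernel for \textsc{$W$-weight Packing}.

\subsection{Related work}

Dyer and Frieze~\cite{df} proved that it is NP-hard to partition a graph into two connected sets of equal size, or into connected triples. The second result rules out ratios below $3/2$ for \textsc{Max-Min BCP}, and below $4/3$ for \textsc{Min-Max BCP}. Further algorithms and lower bounds, especially for small $k$, appear in~\cite{csw,mow}. To our knowledge, the ratio 3 of~\cite{bcd} was the best known for general graphs and general $k$. Ratio 2 was known for claw-free graphs~\cite{claw}. For $k$-connected graphs, a polynomial-time algorithm for the Gy\H{o}ri--Lov\'asz theorem was found recently~\cite{gl}.

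For \textsc{$\ell$-Component Order Connectivity}, Xiao~\cite{xiao} gave a kernel with $9k\ell$ vertices, which \cite{bcd} reduced to $3k\ell$. Kumar and Lokshtanov~\cite{kl} reached $2k\ell$ in time exponential in $\ell$. Casel et al.~\cite{combining} reached $2k\ell$ in time exponential in the size of a largest packing, and in polynomial time for claw-free graphs. They left polynomial time for general graphs open.

Several of our tools are borrowed. The plan of the main algorithm follows Edmonds~\cite{edmonds}; see~\cite{lp} for the Tutte--Berge formula and factor-critical graphs. Rounding an assignment along a forest goes back to~\cite{lst}, and Lemma~\ref{lem:lower} is a form of the weighted expansion lemmas in~\cite{kl,xiao,bcd}. The ways in which a crown is used in the applications, including the flow problem for \textsc{Min-Max BCP}, come from~\cite{bcd}. Our hardness proof adapts the recursion of Chen et al.~\cite{confluent} for directed confluent flows. Its gadget is in the style of the reductions for disjoint connected subgraphs in~\cite{hpw}.

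\section{Blossoms}\label{sec:blossoms}

This section presents the building block of our decomposition. Complete proofs are in Appendix~\ref{app:blossoms}.

Consider a bipartite graph between a set $\cA$ of \emph{heads} with positive integer weights $w(a)$ and a set $\cB$ of \emph{items} with sizes $s(b)\in\{1,\dots,\ell\}$. For $A\subseteq\cA$ put
\[
\sigma(A)=w(A)+s(N(A))-2\ell|A|.
\]
In our use, heads and items are disjoint connected subsets of $V$, and a head is adjacent to an item if an edge of $G$ joins them. The items are blossoms, and the size of a blossom is its surplus. We define these notions recursively.

\begin{definition}[blossom]\label{def:blossom}
A \emph{blossom} is a connected set $B$, partitioned into a nonempty family $\cA$ of connected sets, its \emph{heads}, and a family $\cB$ of smaller blossoms, its \emph{children}. Every child is adjacent to a head. The \emph{rank} and \emph{surplus} of $B$ are
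\[
p(B)=|\cA|-1+\sum_{D\in\cB}p(D),\qquad s(B)=w(B)-2\ell\,p(B)=\sigma(\cA)+2\ell .
\]
We require:
\begin{itemize}
\item[(B1)] $1\le s(B)\le\ell$;
\item[(B2)] $\sigma(A)>-\ell$ for every proper subset $A$ of $\cA$;
\item[(B3)] for each child $D$, a packing of size $p(B)-p(D)$ in $B\setminus D$ is given.
\end{itemize}
\end{definition}

A light connected set is a blossom with one head and no children. A blossom has rank 0 exactly when it is light. The useful feature of blossoms is that they can accept extra weight at any of their vertices.

\begin{theorem}[Blossom Theorem]\label{thm:blossom}
Let $B$ be a blossom, let $w'\ge w$ be integer weights on $B$, and put $s'(B)=w'(B)-2\ell\,p(B)$. The following can be found in polynomial time.
\begin{itemize}
\item[(a)] If $s'(B)>\ell$: a packing of size $p(B)+1$ in $B$ with respect to $w'$.
\item[(b)] If $s'(B)\le\ell$ and $p(B)\ge1$: either such a packing, or a partition of $B$ into at most $2p(B)$ connected sets, each of $w'$-weight at most $2\ell$.
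\end{itemize}
\end{theorem}

\begin{proof}[Proof Sketch]
By induction, a child can release its surplus at any chosen vertex and still contain as many heavy sets as its rank. It therefore behaves like a single item. Parts (a) and (b) then follow by rounding fractional assignments of items to heads.
\end{proof}

\section{Tight Crown Decomposition}

Write $\CC(X)$ for the set of components of $G[X]$. For $Z\subseteq V$ define
\[
\varphi(Z)=|Z|+\sum_{K\in\CC(V\setminus Z)}\left\lceil\frac{w(K)-\ell}{2\ell}\right\rceil .
\]

\begin{definition}\label{def:tcd}
An \emph{$\ell$-tight crown decomposition} of $G$ consists of a partition of $V$ into sets $C,H,R$, a map $f\colon\CC(C)\to H$, a connected partition $\mathfrak R$ of $R$, a packing $\cP$ in $G$, and a set $Z\subseteq V$, such that:
\begin{enumerate}
\item no edge joins $C$ to $R$;
\item every $Q\in\CC(C)$ is light;
\item every $Q\in\CC(C)$ is adjacent to $f(Q)$;
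\item $w(h)+w(f^{-1}(h))>\ell$ for every $h\in H$;
\item $|\mathfrak R|\le w(R)/\ell$, and every set in $\mathfrak R$ weighs at most $2\ell$;
\item every separator of $G[R]$ has at least $w(R)/(2\ell)$ vertices;
\item $|\cP|\ge\varphi(Z)$.
\end{enumerate}
\end{definition}

Conditions 1--4 are those of a BCD with $\lambda=\ell+1$. A BCD gives conditions 5 and 6 with $3\ell$ in place of $2\ell$. Condition 5 bounds the weight of the parts from below only on average, which is how we get past the triangle.

The constant 2 is best possible in conditions 5--7. If all weights equal $\ell$, then $\varphi(Z)=|Z|+\sum_K\lfloor|K|/2\rfloor$ is an upper bound on the size of a matching. In that case condition 7 is the Tutte--Berge formula and holds with equality.

For the other two conditions, take an odd cycle on $n$ vertices with all weights $\ell-1$, where $\ell\ge3$. Conditions 1--4 make $C$ independent with $|N(C)|\le|H|\le|C|$, which forces $C=H=\emptyset$. A connected partition into sets lighter than $2\ell-2$ has $n>w(R)/\ell$ parts. There is also a separator with $(n+1)/2$ vertices. Letting $n$ and $\ell$ grow shows that no smaller constant works in condition 5 or 6.

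\begin{theorem}[Tight Crown Decomposition Theorem]\label{thm:main}
If every component of $G$ is heavy, then an $\ell$-tight crown decomposition of $G$ can be computed in polynomial time.
\end{theorem}

\begin{proof}[Proof Sketch]
Start from a packing whose complement has only light components, and regard these components as blossoms. A set of the packing becomes an \emph{active head} when this keeps $\sigma$ positive on all nonempty families of active heads. An active head with more than one vertex is split in two. Then either every head can be made heavy, which enlarges the packing, or a minimal obstruction forms a new blossom.

When the process stops, all active heads are single vertices. Two minimum cuts then select $Z$ and $H$ among them. The complete proof is in Appendix~\ref{app:main}.
\end{proof}

\section{Applications of Tight Crown Decomposition}

The results below are proved in Appendix~\ref{app:apps}. The first follows from condition 6 and the usual crown reduction. The next two follow from condition 7, since $\varphi(Z)$ also bounds the competing solutions from above.

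\begin{theorem}\label{thm:kernel}
\textsc{$W$-weight Separator} has a polynomial-time kernel of weight at most $2k(W-1)$. In particular, \textsc{$\ell$-Component Order Connectivity} has a kernel with at most $2k\ell$ vertices, computable in time polynomial in $|V|$ independently of $\ell$.
\end{theorem}

\begin{theorem}\label{thm:pack}
\textsc{$W$-weight Packing} has a polynomial-time 2-approximation. A smaller ratio is NP-hard to achieve, even with unit weights.
\end{theorem}

\begin{theorem}\label{thm:maxmin}
\textsc{Max-Min BCP} has a polynomial-time 2-approximation.
\end{theorem}

For the Min-Max objective, condition 5 handles the body, and a generalized assignment problem handles the crown.

\begin{theorem}\label{thm:minmax}
\textsc{Min-Max BCP} has a polynomial-time 2-approximation.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon>0$, it is NP-hard to approximate \textsc{Min-Max BCP} within $2-\varepsilon$, even on bipartite graphs with unit weights.
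\end{theorem}

\begin{proof}[Proof Sketch]
From a formula we build a gadget that a part can cross without gaining weight only if the formula is satisfiable. We arrange copies of it in a tree of depth $d$, and put terminals of weight $d$ at the bottom. A satisfying assignment gives parts of weight at most $d+4$. Otherwise some part contains two terminals, or the part containing the root gains weight on every level. In both cases a part weighs at least $2d$.
\end{proof}

\appendix

\section{Preliminaries}

\paragraph{Graph terminology.}
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. For a family $\mathcal X$ of disjoint sets, $V(\mathcal X)$ is its union, and $w(\mathcal X)$, $s(\mathcal X)$, $p(\mathcal X)$ denote sums over its members.

Suppose disjoint connected sets are given and every component of the graph contains one of them. We can \emph{extend} them to a connected partition by repeatedly adding an uncovered vertex to an adjacent set. A connected partition can be coarsened by merging adjacent parts. It can be refined by detaching a leaf of a spanning tree of a part.

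\paragraph{Cuts.}
The function $\sigma$ is submodular. Hence the union of its minimizers is again a minimizer, the \emph{maximal minimizer}. We can compute this set, and minimize $\sigma$ subject to including or excluding given heads, by minimum cuts.

For $A\subseteq\cA$, let $I(A)$ be the set of items all of whose neighbors lie in $A$. If no item is isolated, then
\begin{equation}\label{eq:private}
w(A)+s(I(A))-2\ell|A|=\sigma(\cA)-\sigma(\cA\setminus A).
\end{equation}

\paragraph{Flows.}
We use the following case of Hoffman's circulation theorem~\cite{schrijver}. Give each node $u$ of a bipartite graph bounds $0\le\alpha(u)\le\beta(u)$. Suppose $\alpha(X)\le\beta(N(X))$ for every set $X$ contained in one side. Then there are nonnegative edge values whose sum at each node $u$ lies in $[\alpha(u),\beta(u)]$. They can be found in polynomial time, and can be chosen integral if the bounds are integral.

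\section{Blossoms}\label{app:blossoms}

We begin with two rounding lemmas for heads and items as in Section~\ref{sec:blossoms}. The weight of a group of heads and items is the sum of their weights and sizes.

\begin{lemma}\label{lem:lower}
Suppose $\sigma(A)>-\ell$ for all $A\subseteq\cA$. In polynomial time we can assign items to adjacent heads, each item to at most one head, so that every head together with its items weighs more than $\ell$.
\end{lemma}

\begin{proof}
Add a dummy item of size $\ell-1$ adjacent to all heads. Give head $a$ the demand $\max(0,2\ell-w(a))$. Since $\sigma\ge-(\ell-1)$, Hoffman's theorem gives an integral flow from items to heads that meets all demands and respects all sizes. Shift flow around cycles until the support is a forest.

Root the tree containing the dummy at the dummy, and every other nontrivial tree at a head. Assign each item that has a parent to that parent. A head loses only the flow from its own parent. This flow is at most $\ell-1$, because that parent is the dummy or sends at least one unit to its own parent. So each head ends with weight at least $2\ell-(\ell-1)>\ell$.
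\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cA\ne\emptyset$ and $\cB_0\subseteq\cB$. Suppose that
\begin{itemize}
\item[(i)] $w(A)+s(N(A))>\ell|A|$ for every nonempty $A\subseteq\cA$;
\item[(ii)] $w(A)+s(I(A)\cap\cB_0)\le2\ell|A|$ for every $A\subseteq\cA$.
\end{itemize}
In polynomial time we can divide $\cA\cup\cB_0$ into fewer than $(w(\cA)+s(\cB))/\ell$ groups of weight at most $2\ell$. Each group is a single item, or a head with some adjacent items.
\end{lemma}

\begin{proof}
Let $\delta=1/(|\cA|+1)$. Consider the polytope of nonnegative flows $x$ from items to adjacent heads with the following constraints. An item $b$ sends at most $s(b)$, and exactly $s(b)$ if $b\in\cB_0$. The \emph{load} $w(a)+\sum_b x_{ab}$ of each head $a$ lies in $[\ell+\delta,2\ell]$.

By integrality, (i) gives $w(A)+s(N(A))\ge(\ell+\delta)|A|$. Together with (ii), this gives the conditions of Hoffman's theorem, so the polytope is nonempty. Compute a vertex $x$ of it.

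Call a head \emph{loose} if its load is strictly inside the interval, and call an item $b$ \emph{loose} if it sends less than $s(b)$. The support of $x$ is a forest with at most one loose node in each tree. Otherwise we could perturb $x$ in both directions along a cycle, or along a path between two loose nodes. Root each tree at its loose node, or at a head if it has none. Every item of $\cB_0$ then has a parent, and every non-root head has load $\ell+\delta$ or $2\ell$.

Each head starts a group, containing itself and those of its children that are leaves in $\cB_0$. This group weighs at most the load of the head. Hand each remaining item $b\in\cB_0$ to one of its children $a$. A head is handed at most one item, and a root is handed none.
\begin{itemize}
\item If $a$ has load $\ell+\delta$, its group weighs at most $\ell$ by integrality. Add $b$ to that group.
\item If $a$ has load $2\ell$, make $b$ a group of its own and charge that group to $a$.
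\end{itemize}
All groups weigh at most $2\ell$. A head of load $L$ accounts for at most $L/\ell$ groups, and the loads sum to at most $w(\cA)+s(\cB)$.

To see that the bound is strict, take a tree containing a head. If its root is a head, that head accounts for one group and has load greater than $\ell$. If its root is a loose item, the loads sum to less than $w(\cA)+s(\cB)$.
\end{proof}

For weights $w'\ge w$, define $s'$ and $\sigma'$ using $w'$ and the unchanged ranks. Then $s'\ge s$ and $\sigma'\ge\sigma$, and every packing for $w$ is a packing for $w'$. We prove the next lemma together with Theorem~\ref{thm:blossom}(a).

\begin{lemma}[Lifting]\label{lem:lift}
Let $\cA$ be a family of connected sets and $\cB$ a family of blossoms, all pairwise disjoint, and let $w'\ge w$. Suppose $s'(D)\le\ell$ for all $D\in\cB$, and $\sigma'(A)>-\ell$ for all $A\subseteq\cA$. Then a $w'$-packing of size $|\cA|+p(\cB)$ in $V(\cA\cup\cB)$ can be found in polynomial time.
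\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lift} and Theorem~\ref{thm:blossom}(a)]
We first prove the lemma, assuming (a) for the members of $\cB$. Assign the blossoms to heads by Lemma~\ref{lem:lower}, using the sizes $s'$. In each $D\in\cB$ choose a vertex $v$ adjacent to its assigned head, or any vertex if $D$ is unassigned.

Raise the weight of $v$ by $\ell+1-s'(D)$, apply (a) to $D$, and extend the resulting $p(D)+1$ sets to a connected partition of $D$. The part containing $v$ has $w'$-weight at least $s'(D)$, and the other $p(D)$ parts are $w'$-heavy. Attach the part containing $v$ to the assigned head, if there is one. Every head becomes a $w'$-heavy connected set, which proves the lemma.

We now prove (a) by induction on the depth of $B$. Let $\cA$ and $\cB$ be its heads and children. If some child $D$ has $s'(D)>\ell$, apply (a) to $D$ and add the packing from (B3). This gives $p(B)+1$ sets.

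Otherwise, $\sigma'>-\ell$ on proper subsets of $\cA$ by (B2), and $\sigma'(\cA)=s'(B)-2\ell>-\ell$. The lemma applies to the children and gives $|\cA|+p(\cB)=p(B)+1$ sets.

A call makes at most one recursive call per child, and at most $|B|$ blossoms are nested in $B$. Raising a weight brings the total for $D$ to $(2p(D)+1)\ell+1$, so all numbers have polynomial length. The running time is therefore polynomial.
\end{proof}

\begin{corollary}\label{cor:critical}
For every blossom $B$ and every $v\in B$, a packing of size $p(B)$ in $B\setminus\{v\}$ can be found in polynomial time. Hence a nonempty separator of $G[B]$ has at least $p(B)+1$ vertices.
\end{corollary}

\begin{proof}
Raise $w(v)$ by $\ell$ and apply Theorem~\ref{thm:blossom}(a). At most one of the resulting sets contains $v$. For the second claim, take $v$ in the separator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blossom}(b)]
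We use induction on the depth. If a child $D$ has $s'(D)>\ell$, then (a) and (B3) give a packing of size $p(B)+1$. So assume $s'(D)\le\ell$ for every child. Let $\cB_0$ be the family of children of rank 0.

\emph{Case 1: $B$ has one head $a$.} The set $Y=a\cup V(\cB_0)$ is connected. Since $p(B)=p(\cB)\ge1$, there is a child $D$ of positive rank. Choose $v\in D$ adjacent to $a$, and raise $w'(v)$ by $w'(Y)$. The surplus of $D$ becomes
\[
s'(D)+w'(Y)\le w'(a)+s'(\cB)=s'(B)\le\ell .
\]
Apply induction to every child of positive rank. In the answer for $D$, add $Y$ to the set containing $v$, if there is one, and restore the weight of $v$.

If all answers are partitions, together they partition $B$ into at most $2p(B)$ sets as required. If one answer is a packing, combine it with the packings that Corollary~\ref{cor:critical} gives in the other children. This yields $p(B)+1$ sets.

\emph{Case 2: $|\cA|\ge2$.} Apply induction to every child of positive rank. If one answer is a packing, we finish by (B3). Otherwise these children are partitioned into at most $2p(\cB)$ sets, and it remains to partition $V(\cA\cup\cB_0)$ into at most $2|\cA|-2$ sets.

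We apply Lemma~\ref{lem:upper} with $w'$ and $s'$. For a nonempty proper subset $A$ of $\cA$, (B2) gives
\[
w'(A)+s'(N(A))>(2|A|-1)\ell\ge\ell|A|.
\]
For $\cA$ itself,
\[
w'(\cA)+s'(\cB)=s'(B)+(2|\cA|-2)\ell ,
\]
which is greater than $\ell|\cA|$ and at most $(2|\cA|-1)\ell$. Thus (i) holds.

For nonempty $A$ we have $\sigma'(\cA)\le-\ell<\sigma'(\cA\setminus A)$, so \eqref{eq:private} gives (ii). Condition (ii) also holds for $A=\emptyset$, since no child is isolated. The lemma gives fewer than $2|\cA|-1$ groups. Each is a connected set of $w'$-weight at most $2\ell$, because $s'=w'$ on $\cB_0$.

In both cases there is at most one recursive call per child, so the running time is polynomial.
\end{proof}

\section{Tight Crown Decomposition}\label{app:main}

\subsection{Outline of the Algorithm}

The algorithm works in phases. A phase starts with a packing $\cP$ of size $r$, initially empty. It either finds a packing of size $r+1$, with which the next phase starts, or produces the decomposition.

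During a phase we maintain a family $\cA$ of \emph{active heads}, a family $\cT$ of \emph{reserve heads}, and a family $\cB$ of blossoms. The function $\sigma$ refers to the heads $\cA\cup\cT$ and the items $\cB$. The invariants are:
\begin{itemize}
\item[(I1)] The heads are disjoint connected sets, and the reserve heads are heavy. The members of $\cB$ are the components of $G-V(\cA\cup\cT)$.
\item[(I2)] $|\cA|+|\cT|+p(\cB)=r$.
\item[(I3)] $\sigma(A)>0$ for every nonempty $A\subseteq\cA$.
\end{itemize}
Deleting one item lowers $\sigma$ by at most $\ell$. So (I3) implies:
\begin{itemize}
\item[($*$)] For every $D\in\cB$, we have $\sigma>-\ell$ on all subsets of $\cA$ even after the item $D$ is deleted.
\end{itemize}

The steps of a phase are as follows.
\begin{enumerate}
\item[(I)] \textbf{Initialization.} If $G-V(\cP)$ has a heavy component, add it to $\cP$ and end the phase. Otherwise set $\cA=\emptyset$ and $\cT=\cP$, and let $\cB$ consist of the components of $G-V(\cP)$, as blossoms of rank 0. The invariants hold.
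\item[(II)] \textbf{Activation.} If some $T\in\cT$ has $\sigma(A\cup\{T\})>0$ for all $A\subseteq\cA$, move $T$ to $\cA$. This preserves the invariants.
\item[(III)] \textbf{Splitting.} If an active head has at least two vertices, split it as described in Section~\ref{app:split}. Steps II and III are repeated until neither applies.
\item[(IV)] \textbf{Partitioning the blossoms.} Apply Theorem~\ref{thm:blossom}(b), with $w'=w$, to each $D\in\cB$ of positive rank. Suppose one call returns a packing of size $p(D)+1$. By ($*$), Lemma~\ref{lem:lift} applies to $\cA$ and $\cB\setminus\{D\}$. These two packings and $\cT$ contain $r+1$ sets in total, and the phase ends.
\item[(V)] \textbf{Final step.} Otherwise, extract the decomposition as described in Section~\ref{app:final}.
\end{enumerate}

\subsection{Step III: Splitting}\label{app:split}

Partition the chosen head $a$ into two adjacent connected sets $a_1,a_2$, for example by detaching a leaf of a spanning tree. Put $\cA'=(\cA\setminus\{a\})\cup\{a_1,a_2\}$.

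For $A\subseteq\cA'$ meeting $\{a_1,a_2\}$, define $A^\circ\subseteq\cA$ as follows. If $A$ contains both pieces, replace them by $a$. If it contains only one, delete that piece. Then
\[
|A^\circ|=|A|-1,\qquad V(A^\circ)\subseteq V(A),\qquad N(A^\circ)\subseteq N(A).
\]
In the first case $A^\circ\neq\emptyset$ and $\sigma(A)=\sigma(A^\circ)-2\ell$. In the second case $\sigma(A)>\sigma(A^\circ)-2\ell$, since weights are positive. Families containing neither piece have $\sigma\ge0$. Thus (I3) yields
\begin{equation}\label{eq:split}
\sigma(A)>-2\ell\qquad\text{for all }A\subseteq\cA'.
\end{equation}

If $\sigma>-\ell$ on all subsets of $\cA'$, apply Lemma~\ref{lem:lift} to $\cA'$ and $\cB$, and add $\cT$. This gives a packing of size $r+1$ and ends the phase.

Otherwise, find an inclusion-minimal $A\subseteq\cA'$ with $\sigma(A)\le-\ell$. We do so by repeatedly minimizing $\sigma$ over the current family with one head excluded. By (I3), $A$ meets $\{a_1,a_2\}$. Let $X=V(A)\cup V(N(A))$.

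\begin{lemma}\label{lem:newblossom}
The set $X$, with heads $A$ and children $N(A)$, is a blossom. The packings required by (B3) can be found in polynomial time.
\end{lemma}

\begin{proof}
Condition (B1) follows from $-2\ell<\sigma(A)\le-\ell$. Condition (B2) is the minimality of $A$.

For (B3), let $D\in N(A)$. By ($*$), Lemma~\ref{lem:lift} applies to the heads $A^\circ$ and the blossoms $N(A)\setminus\{D\}$. It gives a packing in $X\setminus D$ of size $|A|-1+p(N(A))-p(D)=p(X)-p(D)$.

It remains to show that $X$ is connected. The members of $A\cap\{a_1,a_2\}$ lie in one component of $G[X]$. Suppose there is another component. Its heads form a nonempty family $A''\subseteq\cA$ that shares no adjacent item with $A\setminus A''$. By (I3),
\[
\sigma(A\setminus A'')=\sigma(A)-\sigma(A'')<-\ell ,
\]
which contradicts the minimality of $A$.
\end{proof}

Replace $\cA$ by $\cA'\setminus A$, and replace $\cB$ by $(\cB\setminus N(A))\cup\{X\}$.

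\begin{lemma}\label{lem:invariants}
This update preserves (I1)--(I3).
\end{lemma}

\begin{proof}
The set $X$ contains every blossom adjacent to $A$, and distinct blossoms were nonadjacent. So $X$ is a component of the graph outside the new heads, and (I1) holds. The number of heads falls by $|A|-1$ and the total rank rises by $|A|-1$, so (I2) holds.

For (I3), let $Y\subseteq\cA'\setminus A$ be nonempty. Below, $\sigma$ and $N$ have their meaning from before the update.

Suppose no head of $Y$ is adjacent to $X$. Then $Y$ contains neither $a_1$ nor $a_2$, because these are adjacent and one of them lies in $X$. So $Y$ was a family of active heads before the split. Its adjacent items are unchanged, and its value remains positive.

Suppose some head of $Y$ is adjacent to $X$. Since $s(X)=\sigma(A)+2\ell$, the new value of $Y$ is
\[
w(Y)+s(N(Y)\setminus N(A))+s(X)-2\ell|Y|=\sigma(Y\cup A)+2\ell .
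\]
This is positive by \eqref{eq:split}.
\end{proof}

\subsection{Step V: Final Step}\label{app:final}

At this point every active head is a single vertex, and no reserve head can be activated. Every blossom $D$ of positive rank has been partitioned into at most $2p(D)$ connected sets of weight at most $2\ell$.

Let $M$ be the maximal minimizer of $\sigma$ over subsets of $\cA\cup\cT$, and put $Z=V((\cA\cup\cT)\setminus M)$.

\begin{lemma}\label{lem:tb}
We have $\cT\subseteq M$ and $\varphi(Z)\le r=|\cP|$. In particular, condition 7 holds.
\end{lemma}

\begin{proof}
Suppose $T\in\cT\setminus M$. Since $T$ cannot be activated, some $A\subseteq\cA$ has $\sigma(A\cup\{T\})\le0$. Submodularity and (I3) give
\[
\sigma(M\cup A\cup\{T\})\le\sigma(M)+\sigma(A\cup\{T\})-\sigma(M\cap A)\le\sigma(M).
\]
This contradicts the maximality of $M$. Hence $\cT\subseteq M$, and $|Z|$ is the number of heads outside $M$.

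A blossom $D\notin N(M)$ is a component of $G-Z$. By (B1), it contributes exactly $p(D)$ to $\varphi(Z)$.

Any other component $K$ of $G-Z$ consists of a family $M_K\subseteq M$ and the blossoms $N(M_K)$. We have $\sigma(M)=\sigma(M_K)+\sigma(M\setminus M_K)$, so $\sigma(M_K)\le0$ because $M$ is a minimizer. Therefore
\[
w(K)\le2\ell\bigl(|M_K|+p(N(M_K))\bigr),
\]
and $K$ contributes at most $|M_K|+p(N(M_K))$. Summing over all components and using (I2) gives $\varphi(Z)\le r$.
\end{proof}

Define $\sigma_0$ in the same way as $\sigma$, but with only the light blossoms as items. Let $M_0$ be its maximal minimizer. The difference $\sigma-\sigma_0$ is nondecreasing under inclusion, so
\[
\sigma_0(M\cup M_0)-\sigma_0(M_0)\le\sigma_0(M)-\sigma_0(M\cap M_0)\le\sigma(M)-\sigma(M\cap M_0)\le0 .
\]
Hence $\cT\subseteq M\subseteq M_0$, and all heads outside $M_0$ are single vertices. Let $H$ be the set of these vertices. Let $C$ be the union of the light blossoms that are not adjacent to $M_0$, and let $R=V\setminus(C\cup H)$.

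\begin{lemma}\label{lem:crown}
A map $f$ satisfying conditions 1--4 can be found in polynomial time.
\end{lemma}

\begin{proof}
Conditions 1 and 2 follow from (I1) and the definition of $C$. For $A\subseteq H$, the quantity $\sigma_0(M_0\cup A)-\sigma_0(M_0)$ is nonnegative. It equals the value of $\sigma(A)$ in the bipartite graph with heads $H$ and items $\CC(C)$. So Lemma~\ref{lem:lower} gives a partial assignment satisfying condition 4.

Assign each remaining component of $G[C]$ to any neighbor in $H$. Such a neighbor exists because $G$ has no light component.
\end{proof}

The body $R$ consists of the heads $M_0$ and a family $\cB_R$ of blossoms. Let $\cB_0$ be the family of light members of $\cB_R$; these are exactly the light blossoms adjacent to $M_0$. From now on, $I(\cdot)$ refers to the bipartite graph between $M_0$ and $\cB_R$. For $A\subseteq M_0$, the sets $N(A)$ are the same as before, and \eqref{eq:private} gives
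\begin{equation}\label{eq:nocrown}
w(A)+w(I(A)\cap\cB_0)=2\ell|A|+\sigma_0(M_0)-\sigma_0(M_0\setminus A)\le2\ell|A| .
\end{equation}

\begin{lemma}\label{lem:body}
A connected partition $\mathfrak R$ of $R$ satisfying condition 5 can be found in polynomial time.
\end{lemma}

\begin{proof}
For nonempty $A\subseteq M_0$, (I1) and (I3) give
\[
w(A)+s(N(A))\ge2\ell|A\cap\cA|+w(A\cap\cT)>\ell|A|.
\]
Together with \eqref{eq:nocrown}, this lets us apply Lemma~\ref{lem:upper} to $M_0$, $\cB_R$ and $\cB_0$. If $M_0=\emptyset$, then $\cB_0=\emptyset$ and we skip this application.

Add the partitions from Step IV. Every set weighs at most $2\ell$, and the number of sets is at most
\[
\frac{w(M_0)+s(\cB_R)}{\ell}+2p(\cB_R)=\frac{w(R)}{\ell}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sep}
Condition 6 holds.
\end{lemma}

\begin{proof}
Let $S$ be a separator of $G[R]$. Let $A_1\subseteq M_0$ and $\cB_1\subseteq\cB_R$ be the heads and blossoms that meet $S$, and put $A_2=M_0\setminus A_1$. Every heavy head or blossom meets $S$. Hence $A_2\subseteq\cA$ and $\cB_R\setminus\cB_1\subseteq\cB_0$. By Corollary~\ref{cor:critical},
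\[
|S|\ge|A_1|+|\cB_1|+p(\cB_1).
\]

Divide $\cB_R\setminus\cB_1$ into the family $\cB_2$ of blossoms adjacent to $A_2$ and the remaining family $\cB_3$. Since $\cB_3\subseteq I(A_1)\cap\cB_0$, inequality \eqref{eq:nocrown} gives
\[
w(A_1)+w(\cB_3)\le2\ell|A_1| .
\]

A head of $A_2$, together with its neighbors in $\cB_2$, is connected and avoids $S$, so it is light. Thus $w(A_2)+w(\cB_2)\le\ell|A_2|$. By (I3),
\[
2\ell|A_2|\le w(A_2)+w(\cB_2)+s(\cB_1)\le\ell|A_2|+\ell|\cB_1| .
\]
It follows that $|A_2|\le|\cB_1|$, and so $w(A_2)+w(\cB_2)\le\ell|\cB_1|$.

Finally, (B1) gives $w(\cB_1)\le2\ell\,p(\cB_1)+\ell|\cB_1|$. Adding the three bounds on the weights,
\[
w(R)\le2\ell\bigl(|A_1|+|\cB_1|+p(\cB_1)\bigr)\le2\ell|S|.\qedhere
\]
\end{proof}

\subsection{Proof Conclusion of Tight Crown Decomposition Theorem}

Every phase except the last enlarges the packing, so there are at most $|V|+1$ phases. Within a phase, each activation decreases $|\cT|$. Each split that does not end the phase decreases $|V(\cA\cup\cT)|$. So Steps II and III are executed $O(|V|)$ times per phase, and every step takes polynomial time. Lemmas~\ref{lem:tb}--\ref{lem:sep} show that the output satisfies Definition~\ref{def:tcd}. This proves Theorem~\ref{thm:main}.\qed

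\section{Applications of Tight Crown Decomposition}\label{app:apps}

\subsection{Kernel for $W$-weight Separator}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The case $W=1$ is trivial, so put $\ell=W-1\ge1$. Delete all light components, which does not change the answer, and apply Theorem~\ref{thm:main}.

By conditions 3 and 4, $C\cup H$ contains a packing of size $|H|$. So a separator of $G$ has at least $|H|$ vertices outside $R$, and its vertices in $R$ form a separator of $G[R]$. Conversely, by conditions 1 and 2, adding $H$ to a separator of $G[R]$ gives a separator of $G$. Thus $(G,k)$ is equivalent to $(G[R],k-|H|)$.

If $w(R)>2\ell(k-|H|)$, condition 6 shows that the answer is no. Otherwise the reduced instance has weight at most $2k\ell$.
\end{proof}

\subsection{Approximation for $W$-weight Packing}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Again assume $\ell=W-1\ge1$ and delete all light components. Output the packing $\cP$ from Theorem~\ref{thm:main}.

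At most $|Z|$ sets of an optimal packing meet $Z$. A component $K$ of $G-Z$ that contributes $j$ to $\varphi(Z)$ weighs at most $(2j+1)\ell$, so it contains at most $2j$ disjoint heavy sets. Hence $\OPT\le2\varphi(Z)\le2|\cP|$.

It is NP-hard to decide whether a connected graph on an even number $n$ of vertices has a partition into two connected sets of equal size~\cite{df}. With unit weights and $W=n/2$, the optimum is 2 if it does and 1 otherwise. Any ratio below 2 distinguishes these cases.
\end{proof}

\subsection{Approximations for BCP}

We assume that the instance is feasible, that is, $G$ has at most $k$ components and at least $k$ vertices.

\subsubsection{Approximation for Max-Min BCP}

\begin{proof}[Proof of Theorem~\ref{thm:maxmin}]
Call $\ell\ge1$ \emph{successful} if $G$ has no light component and the packing $\cP$ from Theorem~\ref{thm:main} has at least $k$ sets. In that case, add to $\cP$ every component of $G$ that it misses. Extend the result to a connected partition, and merge adjacent parts until $k$ remain. Every part weighs at least $\ell+1$. We also regard $\ell=0$ as successful, since any connected partition into $k$ parts meets this bound.

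We claim that $\ell\ge1$ is successful whenever $2\ell\le\OPT$. In that case every component of $G$ is heavy. At most $|Z|$ parts of an optimal partition meet $Z$. The number of parts inside a component $K$ of $G-Z$ is at most
\[
\left\lfloor\frac{w(K)}{2\ell}\right\rfloor\le\left\lceil\frac{w(K)-\ell}{2\ell}\right\rceil .
\]
Hence $k\le\varphi(Z)\le|\cP|$, as claimed.

The value $w(V)$ is not successful. Binary search therefore finds a successful $\ell$ such that $\ell+1$ is not successful. By the claim, $\ell+1>\OPT/2$.
\end{proof}

\subsubsection{Approximation for Min-Max BCP}

We use the rounding theorem of Shmoys and Tardos~\cite{st} in the following form. Suppose jobs are fractionally assigned to machines at total cost $c$, machine $i$ has load at most $T_i$, and every permitted job--machine pair has processing time at most $t$. Then one can find in polynomial time an integral assignment, using permitted pairs, with cost at most $c$ and loads at most $T_i+t$.

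\begin{lemma}\label{lem:minmax}
Let $\ell\ge\max_vw(v)$. In polynomial time we can find a connected partition of $V$ into sets of weight at most $2\ell$ that has no more parts than any connected partition $\cS$ of $V$ into light sets.
\end{lemma}

\begin{proof}
Make each light component one part. Since $\cS$ has at least one part in each such component, we may assume that all components are heavy. Apply Theorem~\ref{thm:main}.

Consider nonnegative flows $z_{Qh}$ from components $Q\in\CC(C)$ to adjacent vertices $h\in H$. Each $Q$ may send at most $w(Q)$, and each $h$ may receive at most $\ell-w(h)$. The cost of a flow is
\[
c(z)=\sum_{Q\in\CC(C)}\Bigl(1-\frac{\sum_hz_{Qh}}{w(Q)}\Bigr).
\]
Compute a flow of minimum cost $c^*$ by linear programming.

View $Q$ as a job with processing time $w(Q)\le\ell$ and cost 0 on each adjacent $h$. Add one more machine, on which every job has processing time 0 and cost 1. The rounding theorem assigns all but at most $c^*$ components to adjacent vertices of $H$, so that each $h$ together with its components weighs at most $2\ell$. Make each unassigned component a part, and add $\mathfrak R$. By condition 5, this gives at most
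\begin{equation}\label{eq:count}
w(R)/\ell+|H|+c^*
\end{equation}
parts, each of weight at most $2\ell$.

To compare this number with $|\cS|$, we build a flow $z$ from $\cS$. If $S\in\cS$ meets $Q$ but is not contained in $Q$, then $S$ contains a neighbor $h\in H$ of $Q$. Send $w(S\cap Q)$ from $Q$ to one such $h$. Put $L_h=w(h)+\sum_Qz_{Qh}$. All weight counted in $L_h$ lies in the part containing $h$, so $L_h\le\ell$ and $z$ is feasible.

A part contained in a component of $G[C]$ contributes at most 1 to $c(z)$. The other parts are light and have total weight $w(R)+\sum_hL_h$. Hence
\begin{equation}\label{eq:lower}
|\cS|\ge c(z)+\frac{w(R)+\sum_hL_h}{\ell}.
\end{equation}

By conditions 3 and 4, some feasible flow fills the capacity of every $h\in H$. Augment $z$ to such a maximum flow along simple augmenting paths. The amount sent by any $Q$ never decreases, and the total amount increases by $\ell|H|-\sum_hL_h$. Each additional unit lowers the cost by at least $1/\ell$, because every $Q$ is light. Therefore
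\[
c^*\le c(z)-|H|+\frac{\sum_hL_h}{\ell}.
\]
Together with \eqref{eq:lower}, this shows that \eqref{eq:count} is at most $|\cS|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Call $\ell$ successful if Lemma~\ref{lem:minmax} returns at most $k$ parts. Every $\ell\ge\OPT$ is successful. Binary search in $[\max_vw(v),w(V)]$ finds a successful $\ell$ such that $\ell=\max_vw(v)$ or $\ell-1$ is not successful. In either case $\ell\le\OPT$. Refine the partition to exactly $k$ parts. Each weighs at most $2\,\OPT$.
\end{proof}

\subsubsection{Lower Bound for Min-Max BCP}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Satisfiability is NP-complete for CNF formulas in which every variable occurs in at most three clauses~\cite{tovey}. Let $F$ be such a formula with variables $x_1,\dots,x_n$, and fix an integer $d\ge1$. We first allow vertices of weight 0.

\emph{Construction.} The gadget for $F$ has the following vertices.
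\begin{itemize}
\item Vertices $u_0,\dots,u_n$ of weight 0.
\item For each $i$, literal vertices $x_i$ and $\bar x_i$ of weight 0, both adjacent to $u_{i-1}$ and $u_i$.
\item For each clause, a vertex of weight 1 adjacent to its literals.
\item For each literal $y$, a vertex $e_y$ of weight 1 adjacent to $y$.
\end{itemize}
Its \emph{entry} is $u_0$. Its $2n+1$ \emph{exits} are $u_n$ and the vertices $e_y$.

Start with one copy of the gadget on level 1. Join each exit on a level $j<d$ by an edge to the entry of a new copy on level $j+1$. Join each exit on level $d$ to a new \emph{terminal} of weight $d$. Let $k=(2n+1)^d$ be the number of terminals. The graph has polynomial size for fixed $d$. It is bipartite, since the gadget is bipartite and the joining edges are bridges.

\emph{If $F$ is satisfiable, there is a connected partition into $k$ parts of weight at most $d+4$.} Fix a satisfying assignment, and allocate each clause to one of its true literals. Partition each copy into the following connected sets:
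\begin{itemize}
\item the \emph{main path} from $u_0$ to $u_n$ through the false literals, of weight 0;
\item for each true literal $y$, the set consisting of $y$, $e_y$ and the clauses allocated to $y$, of weight at most 4;
\item for each false literal $y$, the singleton $\{e_y\}$.
\end{itemize}
Each set contains exactly one exit. Merge it with the main path of the copy attached to that exit, or with the attached terminal. Every resulting part consists of one terminal, some main paths, and at most one other set. So there are $k$ parts, each of weight at most $d+4$.

\emph{If $F$ is unsatisfiable, every connected partition into at most $k$ parts has a part of weight at least $2d$.} This is clear if two terminals share a part. Otherwise every part contains exactly one terminal.

Let $T$ be the part containing the entry on level 1, and take a path in $T$ from this entry to the terminal of $T$. The path crosses one copy on each level, from its entry to an exit. We claim that $T$ contains a vertex of weight 1 in each of these $d$ copies.

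Suppose the path itself contains no such vertex in one of the copies. Then it runs from $u_0$ to $u_n$ through exactly one literal of each variable. Setting these literals to false falsifies some clause $c$, so all neighbors of $c$ lie in $T$. The part containing $c$ is connected and contains a terminal, so it contains a neighbor of $c$. Hence $c\in T$. This proves the claim, and $w(T)\ge2d$ follows.

\emph{Unit weights.} Let $m\ge k$ be the number of vertices constructed so far. Attach $m\,w(v)$ new leaves to each vertex $v$, and give all vertices weight 1. The graph remains bipartite.

If $F$ is satisfiable, the partition above extends to one whose parts have at most $m(d+4)+m$ vertices.

Suppose $F$ is unsatisfiable, and consider a connected partition into $k$ parts. A new leaf that is not in the part of its neighbor is a part by itself, so there are at most $k\le m$ such leaves. Deleting all new leaves gives a connected partition of the original graph into at most $k$ parts. One of these has original weight at least $2d$. So the corresponding part of the new graph has at least $2dm-m$ vertices.

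The ratio between the two cases is at least $(2d-1)/(d+5)$, which exceeds $2-\varepsilon$ for sufficiently large $d$.
\end{proof}

\end{document}
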